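\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Fano schemes in moduli spaces of bundles]{Fano schemes in moduli spaces of stable bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Huizenga and Kopper showed that components of the Fano scheme of a hypersurface give components of a moduli space of rank 2 sheaves on a complete intersection surface. We deduce their theorem from the Pl\"ucker relation. The proof also shows that the Fano scheme is an open and closed subscheme of the moduli space.
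\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This note gives a short proof of the theorem of Coskun, Huizenga and Kopper \cite{CHK} on disconnected moduli spaces of sheaves on surfaces.

The moduli space $M_X(r,c_1,c_2)$ of semistable sheaves on a smooth projective surface $X$ is irreducible once $c_2$ is large \cite{GiesekerLi, OGrady}. For small $c_2$ it need not even be connected. Earlier examples live on elliptic surfaces (see \cite{OkonekVandeven} and the introduction of \cite{CHK}). Coskun, Huizenga and Kopper obtained examples of Picard rank one from linear spaces on hypersurfaces, in the following setting.

Fix integers $n\geq 4$ and $2<d_1<d_2\leq\cdots\leq d_{n-2}$, and write $e=d_2\cdots d_{n-2}$. Take a hypersurface $D_1\subset\PP^n$ of degree $d_1$ whose singular locus has dimension at most $n-5$ (so is empty if $n=4$). Cutting $D_1$ by very general hypersurfaces $D_2,\dots,D_{n-2}$ of degrees $d_2,\dots,d_{n-2}$ gives a smooth surface $X$ with hyperplane class $H$. We write $F_{n-3}(D_1)$ for the Fano scheme of $(n-3)$-planes in $D_1$.

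\begin{theorem*}[\protect{\ref{thm:main}}]
The scheme $F_{n-3}(D_1)$ is isomorphic to an open and closed subscheme of $M_X(2,H,(d_1-1)e)$. In particular, its connected (respectively, irreducible) components give distinct connected (respectively, irreducible) components of the moduli space, of the same dimensions.
\end{theorem*}

The second sentence is \cite[Theorem 3.4]{CHK}, where it is also assumed that $d_1\geq 4$ and $d_2\geq 6$ if $n=4$. We do not need this assumption. Since the theorem identifies the scheme structure, one of the examples of \cite{CHK} now gives more (see Example \ref{ex:cones}).

\begin{corollary}\label{cor:nonreduced}
Moduli spaces of rank 2 sheaves on surfaces of Picard rank one can have arbitrarily many connected components that are everywhere nonreduced curves.
\end{corollary}

The idea is as follows. If $\Phi\subset D_1$ is cut out by linear forms $\ell_1,\ell_2,\ell_3$, then the relations among the $\ell_i$ on $X$ form a stable bundle $\cE_\Phi$ of rank 2. The equation of $D_1$ has the form $\sum \ell_ig_i$, so there are four evident relations: the three Koszul relations and $(g_1,g_2,g_3)$. Their six wedge products are the $\ell_i$ and the $g_i$. No twist of $\cE_\Phi$ has $H^1$, so these four sections extend to any deformation of $\cE_\Phi$. The Pl\"ucker relation among the new wedge products is an equation $\sum\ell_i'g_i'=0$ of degree $d_1$ for $X$. It can only be the equation of $D_1$, so $\Phi$ has deformed inside $D_1$. Thus the map $\Phi\mapsto\cE_\Phi$ has open image. The image is closed because the Fano scheme is projective.

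The only earlier proof we know is that of \cite{CHK}. It builds the same bundles by the Serre correspondence, proves that $H^1$ vanishes by duality and a computation of Euler characteristics, and then classifies all the sheaves in a component containing one of the bundles. It relies on the Cayley--Bacharach theorem, dimension estimates for hypersurfaces containing a common curve, and bounds on the dimensions of Fano schemes. We use none of these tools, and we never have to consider limits of bundles. We do keep three ideas from \cite{CHK}: the Noether--Lefschetz theorem gives stability, the vanishing of $H^1$ makes sections persist, and the inequality $d_1<d_2$ forces linear spaces into $D_1$.

The link between Pfaffians, such as $\sum\ell_ig_i$, and rank 2 bundles without intermediate cohomology is well known; see Beauville \cite{Beauville} and, for the $4\times4$ case, Mohan Kumar, Rao and Ravindra \cite{MRR}. Fantechi and Mir\'o-Roig \cite{FMR} use kernels of surjective evaluation maps to construct open subspaces of moduli spaces of sheaves. Our construction is similar in spirit, although our evaluation maps are not surjective. The proof does not use the results of these papers.

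\subsection*{Organization of the paper} The standard facts we use are stated in \S\ref{sec:prelim}. The bundles are defined and the theorem is proved in \S\ref{sec:construction}. Two examples follow in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and states the background results. We work over $\CC$ and write $S=\bigoplus S_m$ for the homogeneous coordinate ring of $\PP^n$. Throughout, $(A,\fm)$ denotes an Artinian local $\CC$-algebra with residue field $\CC$, and $X_A=X\times\Spec A$.

\subsection*{Moduli spaces of sheaves} For a smooth polarized surface $(X,H)$, we denote by $M=M_X(r,c_1,c_2)$ the projective Gieseker--Maruyama moduli scheme \cite{HL}. A \emph{deformation} over $A$ of a vector bundle $\cE$ on $X$ is an $A$-flat coherent sheaf $\cE'$ on $X_A$ with an identification $\cE'|_X=\cE$. Such an $\cE'$ is again a vector bundle. If $\cE$ is stable, then the completed local ring of $M$ at $\cE$ pro-represents the functor of deformations of $\cE$ \cite[Theorem 4.5.1]{HL}. By cohomology and base change \cite[Theorem III.12.11]{Hartshorne},
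\begin{equation}\label{eq:basechange}
H^1(X,\cE)=0\quad\Longrightarrow\quad H^0(X_A,\cE')\otimes_A\CC\xrightarrow{\ \sim\ }H^0(X,\cE).
\end{equation}

\subsection*{Complete intersections} If $r\leq n$ forms cut out a subscheme $X\subset\PP^n$ of codimension $r$, then they generate the ideal of all forms vanishing on $X$. If moreover $X$ is a surface, then for every $m$ the map $S_m\to H^0(\OO_X(m))$ is surjective and $H^1(\OO_X(m))=0$. These facts follow from the Koszul resolution. We also need the classical Noether--Lefschetz theorem in the following form.

\begin{theorem}[\cite{Moishezon}; see also \cite{BrevikNollet}]\label{thm:NL}
Let $Y\subset\PP^n$ be a smooth complete intersection threefold, let $m\geq2$, and suppose that $H^0(\omega_Y(m))\neq0$. Then the Picard group of a very general surface in $|\OO_Y(m)|$ is generated by the hyperplane class.
\end{theorem}

\section{The construction}\label{sec:construction}
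In this section we define a morphism from $F=F_{n-3}(D_1)$ to $M=M_X(2,H,(d_1-1)e)$ and show that it is an open and closed immersion.

\subsection*{The surfaces} Keep the notation of the introduction, and let $f_i$ be an equation of $D_i$. The threefold $D_1\cap\dots\cap D_{n-3}$ misses the singular locus of $D_1$, so both it and $X$ are smooth by Bertini's theorem. Since $\sum d_i\geq 3(n-2)\geq n+1$, Theorem \ref{thm:NL} gives $\Pic X=\ZZ H$. Since $d_1<d_2$, we have
\begin{equation}\label{eq:ideal}
H^0(\OO_X(m))=S_m\ \text{ for } m<d_1,\qquad H^0(\OO_X(d_1))=S_{d_1}/\CC f_1.
\end{equation}
Tensoring with $A$ gives the corresponding spaces of sections on $X_A$.

\subsection*{The bundles} Let $\Phi\subset D_1$ be an $(n-3)$-plane, cut out by a triple of linear forms $\ell=(\ell_1,\ell_2,\ell_3)$, and let $P$ be the scheme $\Phi\cap X$. Define $\cE_\Phi$ by the exact sequence
\begin{equation}\label{eq:def}\tag{$\ast$}
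0\to\cE_\Phi\to\OO_X(1)^{3}\xrightarrow{\ \ell\ } I_P(2)\to0.
\end{equation}
Its local sections are the triples $u=(u_1,u_2,u_3)$ with $\sum\ell_iu_i=0$. Among its global sections are the Koszul relations
\[
s_1=(0,\ell_3,-\ell_2),\qquad s_2=(-\ell_3,0,\ell_1),\qquad s_3=(\ell_2,-\ell_1,0).
\]

\begin{proposition}\label{prop:bundle}
The scheme $P$ is finite, and the following hold.
\begin{enumerate}
\item[(a)] The sheaf $\cE_\Phi$ is a slope-stable vector bundle of rank $2$ with $c_1=H$ and $c_2=(d_1-1)e$.
\item[(b)] The sections $s_1,s_2,s_3$ span $H^0(\cE_\Phi)$.
\item[(c)] For every integer $m$, we have $H^1(\cE_\Phi(m))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A curve in $P$ would have class $mH$ with $m\geq1$, and dividing the $\ell_i$ by its equation would give three independent sections of $\OO_X(1-m)$. This is impossible, so $P$ is finite. As $f_1\in(\ell_1,\ell_2,\ell_3)$, the scheme $P$ is the complete intersection of the $n$ forms $\ell_1,\ell_2,\ell_3,f_2,\dots,f_{n-2}$. In particular, it has length $e$.

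The kernel of a map of vector bundles on a smooth surface is locally free. From \eqref{eq:def}, the rank of $\cE_\Phi$ is $2$, and $c_1=H$ and $c_2=H^2-e=(d_1-1)e$. The $\ell_i$ are linearly independent on $X$, so $H^0(\cE_\Phi(-1))=0$. Hence $\cE_\Phi$ contains no $\OO_X(m)$ with $m\geq1$. Since $\Pic X=\ZZ H$, this proves (a).

No quadric contains $X$, so $H^0(\cE_\Phi)$ is the space of linear relations among the $\ell_i$ in the polynomial ring $S$. This gives (b).

A section of $I_P(m+2)$ comes from a form in the ideal $(\ell_1,\ell_2,\ell_3,f_2,\dots,f_{n-2})$, so it lies in the image of $H^0(\OO_X(m+1))^3$. Since $H^1(\OO_X(m+1))=0$, part (c) follows from \eqref{eq:def}.
\end{proof}

\subsection*{The morphism} Let $\cV\subset S_1\otimes\OO_F$ be the rank 3 bundle of linear forms vanishing on the universal $(n-3)$-plane, and let $\cP$ be the intersection of the universal plane with $F\times X$. Multiplication gives an exact sequence
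\[
0\to\mathbb{E}\to\cV\boxtimes\OO_X(1)\to\OO_F\boxtimes\OO_X(2)\to\OO_{\cP}(2)\to0.
\]
Inside the universal plane, $\cP$ is cut out by the $n-3$ forms $f_2,\dots,f_{n-2}$. They form a regular sequence on each fiber, because each $P$ is finite. Hence $\cP$ is flat over $F$ \cite[Corollary to Theorem 22.5]{Matsumura}. The last three terms of the sequence are therefore flat, so $\mathbb{E}$ is flat and the sequence stays exact under any base change. We obtain a morphism
\[
\varphi\colon F\to M,\qquad \Phi\mapsto\cE_\Phi.
\]

A point $\Phi\in F(A)$ is the $A$-span of three forms $\ell_i\in S_1\otimes A$ that are independent modulo $\fm$ and generate an ideal containing $f_1$. The corresponding bundle $\cE_\Phi$ on $X_A$ is again the sheaf of triples $u$ with $\sum\ell_iu_i=0$, and the same formulas define sections $s_i$. The next lemma includes the case $A=\CC$.

\begin{lemma}\label{lem:pairing}
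For $\Phi\in F(A)$, there is an isomorphism $\langle\ ,\ \rangle\colon\bigwedge^2\cE_\Phi\to\OO_{X_A}(1)$ such that $\langle u,s_i\rangle=u_i$ for every local section $u$. In particular,
\begin{equation}\label{eq:minors}
\ell_1=\langle s_2,s_3\rangle,\qquad \ell_2=\langle s_3,s_1\rangle,\qquad \ell_3=\langle s_1,s_2\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Away from the finite set $P$, the vector $\ell$ does not vanish, and the cross product of two vectors orthogonal to $\ell$ is a multiple of $\ell$. Define the pairing there by $u\times v=\langle u,v\rangle\,\ell$. Where $\ell_3$ is invertible, $u_1,u_2$ are free coordinates on $\cE_\Phi$ and $\langle u,v\rangle=(u_1v_2-u_2v_1)/\ell_3$. This formula and its cyclic permutations show that the pairing is an isomorphism and that $\langle u,s_i\rangle=u_i$. Sections of $\OO_X\otimes A$ extend uniquely across finite sets, so the isomorphism, its inverse and these identities extend to $X_A$.
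\end{proof}

We come to the main theorem.

\begin{theorem}\label{thm:main}
The morphism $\varphi\colon F_{n-3}(D_1)\to M_X(2,H,(d_1-1)e)$ is an open and closed immersion. In particular, it maps the connected (respectively, irreducible) components of $F_{n-3}(D_1)$ isomorphically onto distinct connected (respectively, irreducible) components of the moduli space.
\end{theorem}

\begin{proof}
\emph{Step 1: a point $\Phi\in F(A)$ is determined by the isomorphism class of $\cE_\Phi$.} By Proposition \ref{prop:bundle}, \eqref{eq:basechange} and Nakayama's lemma, the $s_i$ generate the $A$-module $H^0(\cE_\Phi)$. By \eqref{eq:minors}, the span of the $\ell_i$ is therefore the image of
\[
\textstyle\bigwedge^2H^0(\cE_\Phi)\to H^0(\bigwedge^2\cE_\Phi)\cong S_1\otimes A.
\]
This image does not depend on the choice of isomorphism $\bigwedge^2\cE_\Phi\cong\OO_{X_A}(1)$, since two choices differ by a unit of $A$.

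\smallskip
\emph{Step 2: if $\Phi\in F(\CC)$, then every deformation $\cE'$ of $\cE_\Phi$ over $A$ is isomorphic to $\cE_{\Phi'}$ for some $\Phi'\in F(A)$ lifting $\Phi$.} Write $f_1=\sum\ell_ig_i$ with $g_i\in S_{d_1-1}$. Then $t=(g_1,g_2,g_3)$ is a section of $\cE_\Phi(d_1-2)$. By Proposition \ref{prop:bundle}(c) and \eqref{eq:basechange}, the $s_i$ and $t$ lift to sections $s_i'$ of $\cE'$ and $t'$ of $\cE'(d_1-2)$. The pairing on $\cE_\Phi$ is a nowhere vanishing section of $(\bigwedge^2\cE_\Phi)^*(1)\cong\OO_X$. Since $H^1(\OO_X)=0$, it too lifts, to an isomorphism $\langle\ ,\ \rangle\colon\bigwedge^2\cE'\to\OO_{X_A}(1)$. Set
\[
\ell_1'=\langle s_2',s_3'\rangle,\qquad \ell_2'=\langle s_3',s_1'\rangle,\qquad \ell_3'=\langle s_1',s_2'\rangle,\qquad g_i'=\langle t',s_i'\rangle.
\]
By \eqref{eq:ideal}, these are forms of degrees $1$ and $d_1-1$ with coefficients in $A$. By Lemma \ref{lem:pairing}, they reduce to the $\ell_i$ and the $g_i$ modulo $\fm$. An alternating trilinear map on a bundle of rank 2 is zero, so
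\begin{equation}\label{eq:cramer}
\ell_1's_1'+\ell_2's_2'+\ell_3's_3'=0.
\end{equation}
Pairing $t'$ with \eqref{eq:cramer} gives the Pl\"ucker relation: the form $\sum\ell_i'g_i'$ vanishes on $X_A$. By \eqref{eq:ideal},
\[
\ell_1'g_1'+\ell_2'g_2'+\ell_3'g_3'=cf_1\quad\text{in } S\otimes A
\]
for some $c\in A$. Modulo $\fm$ we have $c=1$, so $c$ is a unit. Thus $f_1\in(\ell_1',\ell_2',\ell_3')$, and the $\ell_i'$ define a point $\Phi'\in F(A)$ lifting $\Phi$.

By \eqref{eq:cramer} again, the map $u\mapsto(\langle u,s_1'\rangle,\langle u,s_2'\rangle,\langle u,s_3'\rangle)$ sends $\cE'$ into $\cE_{\Phi'}$. By Lemma \ref{lem:pairing}, this map of vector bundles is the identity modulo $\fm$. Hence it is an isomorphism of deformations.

\smallskip
\emph{Step 3: conclusion.} By Steps 1 and 2, $\varphi$ identifies the deformations of $\Phi$ in $F$ with the deformations of the stable bundle $\cE_\Phi$, over every $A$. It therefore induces isomorphisms of completed local rings at all closed points, so it is \'etale. By Step 1 with $A=\CC$, it is injective on closed points. Hence it is an open immersion \cite[Th\'eor\`eme 17.9.1]{EGA}. Its image is closed because $F$ is projective.
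\end{proof}

\begin{remark}
The generality of $D_2,\dots,D_{n-2}$ and the bound on the singular locus of $D_1$ served only to make $X$ smooth with $\Pic X=\ZZ H$. The theorem holds for every complete intersection surface of type $2<d_1<d_2\leq\dots\leq d_{n-2}$ with these two properties.
\end{remark}

\begin{remark}
The bundles $\cE_\Phi$ are those of \cite{CHK}. Indeed, since $\langle u,s_3\rangle=u_3$, the zero scheme $Z$ of $s_3$ has ideal $((\ell_1,\ell_2):\ell_3)$ in $\OO_X$. Thus $Z$ is residual to $P$ in $X\cap\{\ell_1=\ell_2=0\}$, and $\cE_\Phi$ is the nonsplit extension of $I_Z(1)$ by $\OO_X$ considered in \cite[\S3]{CHK}.
\end{remark}

\section{Examples of moduli spaces}\label{sec:examples}
We close with two examples for $n=4$ in which Theorem \ref{thm:main} gives more than the statement in \cite{CHK}.

\begin{example}[Cubic threefolds]
The Fano scheme of lines on a smooth cubic threefold $D_1$ is a smooth irreducible surface \cite{ClemensGriffiths}. If $X$ is cut out on $D_1$ by a very general hypersurface of degree $d_2\geq4$, then this surface is a connected component of $M_X(2,H,2d_2)$.
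\end{example}

\begin{example}[Many nonreduced connected components]\label{ex:cones}
Take $f_1=g(z_0,z_1)+h(z_2,z_3,z_4)$ with $g$ and $h$ general of degree $d_1\geq6$. Then $D_1$ is smooth. By \cite[Example 4.5]{CHK}, its lines are exactly those joining one of the $d_1$ points $g=z_2=z_3=z_4=0$ to a point of the plane curve $h=z_0=z_1=0$. Thus $F_1(D_1)$ has $d_1$ connected components, each a curve.

Given such a line $L$, change coordinates within the two groups of variables so that $L$ is $z_1=z_3=z_4=0$. The tangent space to $F_1(D_1)$ at $L$ is the space of relations with linear coefficients among the restrictions to $L$ of $\partial f_1/\partial z_1$, $\partial f_1/\partial z_3$ and $\partial f_1/\partial z_4$. The last two restrictions are scalar multiples of $z_2^{d_1-1}$, so they satisfy a relation with constant coefficients. Multiplying it by $z_0$ and by $z_2$ gives two independent tangent vectors. The curve $F_1(D_1)$ is therefore singular at every point, hence everywhere nonreduced. By Theorem \ref{thm:main}, the same is true of $d_1$ connected components of $M_X(2,H,(d_1-1)d_2)$. This proves Corollary \ref{cor:nonreduced}.
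\end{example}

\end{document}
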